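# ON IDENTIFIABILITY AND CONSISTENCY IN TOMOGRAPHY WITH UNKNOWN PROJECTION ANGLES

Claude

*Autonomous unpublished manuscript*

We revisit the two principal results of Panaretos (2009) on recovering a density from projections in random, unobserved directions. The first asserts that densities of different shapes induce mutually singular laws. It is false as stated, and two spheroids give a counterexample. We prove that singularity holds outside an explicit class of mirror-symmetric densities, and that shape is identifiable without exception. The second is the consistency of an estimator for radial mixtures. We give a short proof of a stronger statement, in which resolution and sample size may grow at arbitrary rates.

## 1. Introduction.

Tomography seeks to recover a function from its line integrals. When the directions of integration are known, uniqueness and inversion are classical (Helgason [7]). In single particle electron microscopy, however, each image shows a different copy of a molecule in an unrecorded orientation. Panaretos [9] modeled these orientations as independent uniform rotations and gave two principal results.

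The first, *singular identifiability* [9, Theorem 3.1], says that densities not related by an orthogonal transformation have mutually singular projection laws. **This statement is false, so it cannot be proved at full strength.** We give a counterexample and prove a corrected theorem. The correction retains the identifiability conclusion of [9] for every density. It also retains singularity whenever one of the two densities has no plane of symmetry.

The second result, announced in the abstract of [9], is the *consistency* of a hybrid estimator for radial mixtures [9, Theorems 4.2 and 4.3]. We prove it in a stronger form from a single least squares inequality. Dini's theorem, the uniform law for triangular arrays, the permutation lemmas and the diagonal choice of resolution used in [9] are not needed. The estimator was developed further by Panaretos and Konis [10], who quote the original consistency result.

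Moments have long been used to recover unknown orientations, under genericity assumptions (Goncharov [6], Basu and Bresler [2], Lamberg [8]). Balanov et al. [1] recently showed that three moments of the data identify a generic volume in a finite-dimensional model. Our differentiation with respect to the orientation is close in spirit to the infinitesimal common line method (Elbau et al. [3], Elbau and Schmutz [4]). We also borrow Sylvester's factorization of a polynomial on the null cone [11], a comparison of leading terms familiar from polynomial decomposition (Engstrom [5]), and the basic inequality of least squares (van de Geer [12]). We know of no earlier correction of the singularity theorem. No result of [9] is used in our proofs.

Section 2 sets up the model. Section 3 treats identifiability and Section 4 consistency. Section 5 gives further examples, and Section 6 closes with some remarks.

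## 2. Random profiles and their moments.

Let $\Delta_d$ be the ball of radius $\pi$ in $\mathbb R^d$. Let $\mathcal F$ be the set of essentially bounded probability densities on $\Delta_3$ with mean zero. The *shape* of $f\in\mathcal F$ is $[f]=\{f\circ R:R\in\mathsf O(3)\}$, and its *profile* at $A\in\mathsf{SO}(3)$ is

$$\breve f_A(x_1,x_2)=\int f(Ax)\,dx_3\in L^2(\Delta_2).$$

We write $P_f$ for the law of $\breve f_A$ under Haar measure. (In [9], $A^{-1}$ replaces $A$, which gives the same law.) Since $A\mapsto\breve f_A$ is continuous, the support of $P_f$ is the compact set $S_f=\{\breve f_A:A\in\mathsf{SO}(3)\}$.

A compactly supported density is determined by its *moments*, the homogeneous polynomials

$$f_k(\xi)=\int\langle\xi,x\rangle^kf(x)\,dx,\qquad k\ge0.$$

Let $E$ be the plane $\xi_3=0$. The moments of $\breve f_A$ are the restrictions of $f_k\circ A$ to $E$. Thus $\breve f_A=\breve g_B$ if and only if

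$$f_k(A\xi)=g_k(B\xi)\qquad\text{for all }\xi\in E,\ k\ge0.\tag{2.1}$$

We then call $B$ a *partner* of $A$.

Let $R_t$ be the rotation through $t$ about $e_3$, and put $e(t)=R_te_1$. The law $P_f$ depends only on $[f]$, because Haar measure is invariant and $-I$ acts on $E$ as $R_\pi$.

For a homogeneous polynomial $p$, put $Jp=\xi\times\nabla p$. The operator $J$ is a derivation that annihilates $|\xi|^2$, and $Jp=0$ exactly when $p$ is constant on $\mathbb S^2$. Moreover, $J(p\circ A)=A^\top(Jp)\circ A$. Inner products, cross products and $|\xi|^2$ are extended bilinearly to $\mathbb C^3$.

We shall twice use the following fact. If $V$ and $W$ are everywhere parallel vectors of binary forms, and $W$ has no zero in $\mathbb C^2\setminus\{0\}$, then

$$V=hW\quad\text{for a binary form }h.\tag{2.2}$$

Indeed, the ratio is a homogeneous rational function without poles.

## 3. Shape and identifiability.

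Theorem 3.1 of [9] asserts that $P_f\perp P_g$ whenever $f,g\in\mathcal F$ and $[f]\ne[g]$. We begin by disproving it.

PROPOSITION 3.1 (Counterexample). *Let $\rho_c$ be the uniform density on the spheroid $x_1^2+x_2^2+x_3^2/c^2\le1$. Then $\rho_2,\rho_3\in\mathcal F$ have distinct shapes, but $P_{\rho_2}\ll P_{\rho_3}$.*

PROOF. The supports have different volumes, so the shapes differ. Let $U$ be uniform on the unit ball, and let $H$ extract the first two coordinates. The profile of $\rho_c$ at $A$ is the density of $MU$, where $M=HA^\top\operatorname{diag}(1,1,c)$. By the orthogonal invariance of $U$, this density depends only on

$$MM^\top=I+yy^\top,\qquad y=\sqrt{c^2-1}\,HA^\top e_3.$$

So $P_{\rho_c}$ is the image of the law of $y$ under a map that does not depend on $c$. Since $A^\top e_3$ is uniform on $\mathbb S^2$, the vector $y$ has a positive density on the disc of radius $\sqrt{c^2-1}$. The disc for $c=2$ lies inside the disc for $c=3$. □

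In words, every profile of the shorter spheroid is a profile of the longer one, suitably tilted. The argument in [9] passes from a fixed relative rotation to one that varies with $A$, by the monotone convergence asserted in its display (3.4). That convergence need not be monotone, and positive distances may tend to zero.

DEFINITION 3.1. A density $f\in\mathcal F$ is *exceptional* if all its moments, restricted to $\mathbb S^2$, are polynomials in a single function

$$w(\xi)=\langle a,\xi\rangle^m\langle b,\xi\rangle^n.\tag{3.1}$$

Here $a,b$ are nonparallel unit vectors and $m\ge n\ge0$ are coprime integers. If $n=0$, then $m=1$ and references to $b$ are to be ignored.

An exceptional density is invariant under reflection in a plane containing $a$ and $b$, since its moments are. So a density without a plane of symmetry is never exceptional.

THEOREM 3.1 (Identifiability). *Let $f,g\in\mathcal F$ have distinct shapes.*

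(i) *If $f$ is not exceptional, then $P_f(S_g)=0$. Hence $P_f\perp P_g$ unless both densities are exceptional.*

(ii) *In every case, $P_f\ne P_g$.*

The proof requires one algebraic lemma.

LEMMA 3.1. *Let $Z\ne0$ be a homogeneous polynomial vector field on $\mathbb R^3$ of degree at most two, with $\langle\xi,Z\rangle=0$. Suppose that $Z\times Jp=0$ for some real homogeneous polynomial $p$ that is nonconstant on $\mathbb S^2$. Then there is a $w$ of the form* (3.1) *such that every real homogeneous solution $q$ of $Z\times Jq=0$ is a polynomial in $w$ on $\mathbb S^2$.*

PROOF. Consider the cone $C=\{\xi\in\mathbb C^3:|\xi|^2=0\}$. The parametrization

$$(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2)$$

identifies forms of degree $d$ on $C$ with binary forms of degree $2d$. A polynomial vanishes on $C$ exactly when $|\xi|^2$ divides it. Consequently:

$(*)$ A homogeneous field of degree at most two that is orthogonal to $\xi$ and vanishes on $C$ is zero.

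Indeed, such a field equals $|\xi|^2c$ for a constant vector $c$ with $\langle\xi,c\rangle\equiv0$.

After dividing by a power of $|\xi|^2$, we may assume that $p$ does not vanish identically on $C$. Its zero lines on $C$ come in conjugate pairs of equal multiplicity, and each pair is cut out by a real linear form. So, up to a constant factor,

$$p=\prod_{j=1}^r\ell_j^{m_j}\ \text{ on }C,\qquad \ell_j=\langle a_j,\cdot\rangle,$$

where $r\ge1$ and the $a_j$ are pairwise nonparallel real unit vectors. This is Sylvester's factorization. Since $J|\xi|^2=0$, on $C$ we have

$$Jp=Y\prod_j\ell_j^{m_j-1},\qquad Y=\xi\times y,\qquad y=\sum_jm_ja_j\prod_{i\ne j}\ell_i.$$

The field $Y$ has degree $r$ and no zero on $C\setminus\{0\}$. Where no $\ell_j$ vanishes, $\langle\xi,y\rangle=(\sum m_j)\prod\ell_j\neq0$, so $y$ is not a multiple of $\xi$. Where some $\ell_j$ vanishes, no other does, because two real planes meet in a real line. There $y$ is a nonzero multiple of a real vector, whereas $\xi$ is not.

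By (2.2), $Z=hY$ on $C$, and $h\ne0$ by $(*)$. Hence $r\le2$. Applying $(*)$ to $Z-hY$ gives $Z=hY$ everywhere.

If $r=1$, put $w=\ell_1$. If $r=2$, put $w=\ell_1^m\ell_2^n$, where $m:n=m_1:m_2$ in lowest terms. Then $Jw$ is a multiple of $Y$, so $w$ is a solution. Write $\kappa=\deg w$.

Now let $q$ be a solution of degree $d$. The equation $Y\times Jq=0$ is equivalent to $\langle Y,\nabla q\rangle=0$. On $C\setminus\{w=0\}$, the vectors $Y$ and $\xi$ span the tangent plane, because $\xi\times Y=\langle\xi,y\rangle\xi\ne0$. The derivative of $q^\kappa/w^d$ vanishes in both directions, so this ratio is constant on $C$.

If the constant is zero, then $|\xi|^2$ divides $q$. Otherwise, comparing multiplicities shows that $\kappa$ divides $dm$ and $dn$, and hence $d$. Then $|\xi|^2$ divides $q-cw^{d/\kappa}$ for some real $c$. In either case the quotient is a solution of lower degree, and induction finishes the proof. □

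PROOF OF THEOREM 3.1(i). Suppose that $P_f(S_g)>0$, so that the rotations with a partner form a set of positive measure. We show that $[f]=[g]$ or $f$ is exceptional.

The pairs $(A,B)$ satisfying (2.1) form a real algebraic set. Every such set is a finite union of smooth manifolds (Whitney [13]). By Sard's theorem, the projection $(A,B)\mapsto A$ is a submersion at some point of one of these manifolds. So there is a smooth choice of partner $B(A)$ on an open set. Restrict it to a small disc transverse to the circles $t\mapsto AR_t$, and extend it by

$$B(AR_t)=B(A)R_t.$$

This is still a smooth choice of partner on an open set, because $R_t$ preserves $E$.

Define a matrix $L=L_A$ as follows: when $A$ moves with velocity $A(\omega\times\cdot)$, its partner $B$ moves with velocity $B(L\omega\times\cdot)$. Differentiating (2.1) gives

$$J(f_k\circ A)=L^\top J(g_k\circ B)\qquad\text{on }E.\tag{3.2}$$

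*Case 1: $e_1\times L_Ae_1=0$ for all $A$ in this open set.* Then $B(A)e_1$ is stationary along the fibers of $A\mapsto Ae_1$. Locally, therefore, $B(A)e_1=h(Ae_1)$ for a smooth map $h$ from an open subset of $\mathbb S^2$ to $\mathbb S^2$. Differentiating along $AR_t$ gives $dh(Ae_2)=B(A)e_2$.

At each point, then, $dh$ preserves the lengths of an arc of unit tangent vectors, and hence of all tangent vectors. So $h$ is a local isometry, and agrees locally with some $R\in\mathsf O(3)$. By (2.1), $f_k=g_k\circ R$ on an open subset of $\mathbb S^2$, and hence everywhere. Thus $[f]=[g]$.

*Case 2: $e_1\times L_Ae_1\ne0$ on a nonempty open set.* Take $A$ in that set and $\xi\in E$. The vector $J(g_k\circ B)(\xi)$ is orthogonal to $\xi$. By (3.2), it is also orthogonal to $L\xi$. So for a dense set of $\xi\in E$ it is a multiple of $\xi\times L\xi$. By (3.2) again,

$$(Jf_k)(A\xi)\ \text{ is a multiple of }\ V(\xi)=AL^\top(\xi\times L\xi)\qquad\text{for every }k.\tag{3.3}$$

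If every $Jf_k$ vanishes, $f$ is exceptional. Otherwise, choose $d$ with $Jf_d\ne0$ and write $Jf_d=\gamma Z$, where $Z$ has coprime components. Then $\langle\xi,Z\rangle=0$, and $Z$ vanishes on only finitely many lines of $\mathbb C^3$.

For an open dense set of $A$, the complexified plane $AE$ contains none of these lines and $\gamma$ does not vanish identically on it. For such $A$, (3.3) shows that $V$ is nonzero and parallel to $Z\circ A$ on $E$. Since $V$ is quadratic, (2.2) gives $\deg Z\le2$.

Also by (3.3), $Z\times Jf_k=0$ on these planes. They sweep out an open set, so this holds identically. Lemma 3.1 now shows that $f$ is exceptional. □

PROOF OF THEOREM 3.1(ii). Assume $P_f=P_g$. We show that $[f]=[g]$. Since $S_f=S_g$, every $A$ has a partner, and every $B$ is a partner. By (i), we may assume that both densities are exceptional, say

$$f_k=F_k(w),\qquad g_k=G_k(w')\qquad\text{on }\mathbb S^2.$$

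If all the $F_k$ are constant, (2.1) gives $f=g$. Otherwise, fix $d$ such that $F=F_d$ is nonconstant. Then $G=G_d$ is nonconstant too.

*Step 1: we may take $w'=w$.* Put $\kappa=m+n$ and $\tau(A)=|a\times Ae_3|^m|b\times Ae_3|^n\in[0,1]$. For suitable phases $t_1,t_2$,

$$w(Ae(t))=\tau(A)\cos^m(t-t_1)\cos^n(t-t_2).\tag{3.4}$$

Let $F$ have degree $j$ and leading coefficient $\lambda$. The trigonometric polynomial $f_d(Ae(t))$ is determined by the profile. It almost surely has degree $j\kappa$, and its top coefficient has modulus $|\lambda|2^{-j\kappa}\tau(A)^j$. So $P_f$ determines $j\kappa$, $|\lambda|$ and the law of $\tau^j$.

Measuring the small caps around $\pm a$ and $\pm b$ gives

$$\mathbb P(\tau^j<\epsilon)\sim c\,\bigl(\epsilon/|a\times b|^{jn}\bigr)^{2/(jm)}\qquad(\epsilon\downarrow0),$$

where $c=1/2$ if $m>n$ and $c=1$ if $m=n$. Thus $P_f$ determines $jm$ and $jn$. By coprimality it determines $j,m,n$, and then $|a\times b|$.

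These quantities are therefore the same for $g$. After an orthogonal transformation of $g$ we have $w'=\pm w$, and we absorb the sign into the $G_k$. Now $G$ has degree $j$ and leading coefficient $\lambda'=\pm\lambda$, and partners have equal values of $\tau$.

*Step 2: an affine relation.* Choose real $\beta,\beta'$ such that $F(s)-\lambda(s+\beta)^j$ and $G(s)-\lambda'(s+\beta')^j$ have degree at most $j-2$. For partners with $\tau>0$, put

$$u=w(Ae(t))+\beta,\qquad v=w(Be(t))+\beta'.$$

These are Laurent polynomials in $z=e^{it}$ with extreme exponents $\pm\kappa$. By (2.1),

$$\lambda u^j-\lambda'v^j=\lambda\prod_{\zeta^j=\lambda'/\lambda}(u-\zeta v)$$

has no exponent above $(j-2)\kappa$. At most one factor can lose its $z^\kappa$ term, so one factor has the form $u-\zeta v=c_0z^{-\kappa}$.

If $\zeta=\pm1$, this factor is real for real $t$, and so vanishes. If $\zeta$ is not real, then $u$ and $v$ are nonproportional pure harmonics of frequency $\kappa$. They trace an ellipse that lies in the algebraic curve $F(u-\beta)=G(v-\beta')$ and determines $\tau(A)$. That curve contains only finitely many ellipses, so this can happen for only finitely many values of $\tau$.

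Hence $u=\pm v$ for a dense set of $A$. By compactness, every $A$ has a partner with

$$w(Ae(t))+\beta=\pm\bigl(w(Be(t))+\beta'\bigr)\qquad\text{for all }t.\tag{3.5}$$

*Step 3: the sign.* Whenever (3.5) holds with $\tau>0$, (2.1) gives the polynomial identities

$$F_k(s)=G_k(\pm(s+\beta)-\beta'),\qquad k\ge0.$$

If the plus sign occurs with $\tau>0$ and $\beta=\beta'$, then $f=g$ and we are done. Otherwise, a plus sign with $\tau>0$ makes $w(Ae(t))-w(Be(t))$ the nonzero constant $\beta'-\beta$.

This is impossible for small $\tau$, by (3.4). It is also impossible for $\tau=1$: both planes then contain $a$ and $b$, so the two terms have the same mean in $t$. The sign is therefore minus in both situations.

Letting $\tau\downarrow0$ gives $\beta+\beta'=0$, so $F_k(s)=G_k(-s)$. Taking $\tau=1$ gives $w\circ A=-w\circ B$ on $E$. Neither side depends on $\xi_3$, so this holds on $\mathbb R^3$. Thus $f_k\circ A=g_k\circ B$ for all $k$, and $[f]=[g]$. □

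## 4. Consistency of the hybrid estimator.

As in [9], we treat the planar case. Let

$$\rho=\sum_{k=1}^Kq_k\,\varphi(\cdot-\tilde\mu_k)$$

be an essentially bounded density supported on $\Delta_2$. The radial density $\varphi$ and the number $K$ are known, the locations are distinct, and $q_1>\dots>q_K>0$. Let $V$ be the $2\times K$ matrix of locations. The shape of $\rho$ is encoded by $q$ and the Gram matrix $\Gamma=V^\top V$.

The one-dimensional marginal $\phi$ of $\varphi$ is continuous. Indeed, writing $\varphi(x)=\psi(|x|)$ with $\psi$ bounded, we have

$$\phi(x)=2\int_{|x|}^\pi\psi(r)\,r\,(r^2-x^2)^{-1/2}\,dr,$$

and the kernel varies continuously with $x$ in $L^1(dr)$, by Scheffé's lemma.

Let $\Theta$ be the compact set of pairs $\theta=(q,\mu)$, where $q$ is a nonincreasing probability vector and $\mu\in[-\pi,\pi]^K$. Put $\breve\rho_\theta=\sum_kq_k\phi(\cdot-\mu_k)$. The $n$th profile has parameter $\theta_n=(q,\mu^{(n)})$ with $\mu^{(n)}=V^\top u_n$, where the $u_n$ are independent and uniform on the unit circle.

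On a regular lattice $x_1,\dots,x_T$ in $[-\pi,\pi]$, we observe

$$I_n(x_t)=\breve\rho_{\theta_n}(x_t)+\varepsilon_n(t),\qquad 1\le n\le N,$$

with independent Gaussian white noise of variance $\sigma^2$. Write $\langle\cdot,\cdot\rangle_T$ and $\|\cdot\|_T$ for the inner product and norm obtained by averaging over the lattice.

The estimator of [9] chooses $\hat\theta_n=(\hat q,\hat\mu^{(n)})\in\Theta$, with a common $\hat q$, to minimize $\sum_n\|I_n-\breve\rho_{\hat\theta_n}\|_T^2$. The ordering of the weights only fixes the labels. It then sets

$$\hat\Gamma=\frac2N\sum_{n=1}^N\hat\mu^{(n)}\hat\mu^{(n)\top}.$$

THEOREM 4.1 (Consistency). *For any measurable choice of minimizer,*

$$\lim_{T\to\infty}\ \sup_{N\ge1}\ \frac1N\sum_{n=1}^N\mathbb E|\hat\theta_n-\theta_n|=0.\tag{4.1}$$

*Moreover, for every $p>0$, $\mathbb E\|\hat\Gamma-\Gamma\|_F^p\to0$ as $N,T\to\infty$ at arbitrary rates.*

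Fixing $N$ gives Theorem 4.2 of [9]. Its Theorem 4.3 asserts convergence along some sequence $T_N\uparrow\infty$, and here every such sequence works.

PROOF. Comparing the minimizer with the true parameter gives

$$\sum_n\|\breve\rho_{\hat\theta_n}-\breve\rho_{\theta_n}\|_T^2\le2\sum_n\langle\varepsilon_n,\breve\rho_{\hat\theta_n}-\breve\rho_{\theta_n}\rangle_T\le4\sum_n\sup_{\theta\in\Theta}|\langle\varepsilon_n,\breve\rho_\theta\rangle_T|.$$

The family $\{\breve\rho_\theta\}$ is compact in $C[-\pi,\pi]$. If it has a $\delta$-net of size $M$, each supremum has expectation at most $\sigma\delta+M\sigma\|\phi\|_\infty/\sqrt T$. So that expectation tends to zero.

Compactness also makes the lattice norms of differences converge uniformly to the normalized $L^2[-\pi,\pi]$ norm $\|\cdot\|$. Hence there are numbers $\eta_T\to0$, independent of $N$, with

$$\frac1N\sum_n\mathbb E\|\breve\rho_{\hat\theta_n}-\breve\rho_{\theta_n}\|^2\le\eta_T.\tag{4.2}$$

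Almost surely, $\theta_n$ is the only point of $\Theta$ with its profile. To see this, suppose $\breve\rho_\theta=\breve\rho_{\theta_n}$ on $[-\pi,\pi]$. Both functions then have all their mass there, so they agree on $\mathbb R$. The Fourier transform of $\phi$ is nonzero near the origin, so their compactly supported mixing measures agree. The true one almost surely has $K$ distinct atoms with distinct weights, which forces $\theta=\theta_n$.

Fix $\delta>0$ and put

$$s(\theta)=\inf\{\|\breve\rho_{\theta'}-\breve\rho_\theta\|^2:\theta'\in\Theta,\ |\theta'-\theta|\ge\delta\}.$$

By compactness, $s(\theta_n)>0$ almost surely. For $c>0$, Markov's inequality and (4.2) give

$$\frac1N\sum_n\mathbb P(|\hat\theta_n-\theta_n|\ge\delta)\le\mathbb P(s(\theta_1)\le c)+\eta_T/c.$$

Let $T\to\infty$ and then $c\downarrow0$. Since $\Theta$ is bounded and $\delta$ is arbitrary, (4.1) follows.

The map $\mu\mapsto\mu\mu^\top$ is Lipschitz on $[-\pi,\pi]^K$. So (4.1) shows that $\hat\Gamma-\frac2N\sum_n\mu^{(n)}\mu^{(n)\top}\to0$ in $L^1$, uniformly in $N$. By the law of large numbers, the last sum converges to $2V^\top\mathbb E[u_1u_1^\top]V=\Gamma$. All these matrices are uniformly bounded, so convergence holds in every $L^p$. □

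## 5. A family of examples.

Every function $w$ in (3.1) gives rise to a failure of singularity. Let $\rho_0$ be uniform on $\Delta_3$. Let $\chi\ne0$ be smooth and radial, supported in the unit ball, with integral zero. For small $\epsilon>0$, the density

$$f^\epsilon=\rho_0+\epsilon\,w(\partial)\chi$$

belongs to $\mathcal F$. Integration by parts shows that its moments are affine in $w$ on $\mathbb S^2$. Different values of $\epsilon$ give different shapes, since the distances $\|f^\epsilon-\rho_0\|_2$ differ.

The profile of $f^\epsilon$ at $A$ is a fixed function of $\epsilon\,w\circ A|_E$, and hence of the triple $(\epsilon\tau,t_1,t_2)$ from (3.4). For $Ae_3$ near but not equal to $a$, the triple $(\tau,t_1,t_2)$ is a system of coordinates on $\mathsf{SO}(3)$. Its law thus has a component with positive density for all phases and all small $\tau>0$. Consequently no two of the laws $P_{f^\epsilon}$ are mutually singular.

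## 6. Concluding remarks.

Theorem 3.1(i) concerns only null sets of orientations. It therefore remains valid when the two densities are viewed under arbitrary, possibly different, absolutely continuous orientation laws.

Part (ii) does not extend in this way. By Proposition 3.1, the shorter spheroid under Haar measure produces exactly the same law as the longer one under a suitable absolutely continuous orientation law.

Section 5 shows that every choice of $w$ occurs among the counterexamples. We have not listed all the nonsingular pairs within the exceptional class.

## REFERENCES

[1] BALANOV, A., BENDORY, T., EDIDIN, D., KATZ, J., KREYMER, S. and SHARON, N. (2026). Provable method of moments for cryo-EM. arXiv:2610.17892.

[2] BASU, S. and BRESLER, Y. (2000). Uniqueness of tomography with unknown view angles. *IEEE Trans. Image Process.* **9** 1094–1106.

[3] ELBAU, P., RITSCH-MARTE, M., SCHERZER, O. and SCHMUTZ, D. (2019). Inverse problems of trapped objects. arXiv:1907.01387.

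[4] ELBAU, P. and SCHMUTZ, D. (2025). Uniqueness of angular velocity reconstruction in parallel-beam and diffraction tomography. arXiv:2510.18829.

[5] ENGSTROM, H. T. (1941). Polynomial substitutions. *Amer. J. Math.* **63** 249–255.

[6] GONCHAROV, A. B. (1988). Integral geometry and three-dimensional reconstruction of randomly oriented identical particles from their electron microphotos. *Acta Appl. Math.* **11** 199–211.

[7] HELGASON, S. (1980). *The Radon Transform.* Birkhäuser, Boston.

[8] LAMBERG, L. (2008). Unique recovery of unknown projection orientations in three-dimensional tomography. *Inverse Probl. Imaging* **2** 547–575.

[9] PANARETOS, V. M. (2009). On random tomography with unobservable projection angles. *Ann. Statist.* **37** 3272–3306.

[10] PANARETOS, V. M. and KONIS, K. (2011). Sparse approximations of protein structure from noisy random projections. *Ann. Appl. Stat.* **5** 2572–2602.

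[11] SYLVESTER, J. J. (1876). Note on spherical harmonics. *Philos. Mag. (5)* **2** 291–307.

[12] VAN DE GEER, S. (2000). *Empirical Processes in M-Estimation.* Cambridge Univ. Press, Cambridge.

[13] WHITNEY, H. (1957). Elementary structure of real algebraic varieties. *Ann. of Math. (2)* **66** 545–556.
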